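# Model structures on a finite chain are ballot paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balchin, Ormsby, Osorno and Roitzheim proved that the chain $[n]$ carries $\binom{2n+1}{n}$ model structures, and they refined this count by homotopy category. We give a short direct proof of both formulas. Record the number $d(y)$ of non-identity acyclic fibrations into each object $y$. The cofibrations and fibrations are then described by inequalities between values of $d$, and both factorizations of an arrow occur at minima of $d$. This identifies model structures with nonnegative $\pm1$ paths of length $2n+1$. The final height of the path gives the homotopy category.

## 1. Introduction

Regard $[n]=\{0<1<\dots<n\}$ as a category.

**Theorem** ([BOOR, Theorems 4.10 and 4.13]). *There are $\binom{2n+1}{n}$ model structures on $[n]$. For $0\le k\le n$, the number with homotopy category $[k]$ is*
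$$Q_{n,k}=\frac{2(k+1)}{n+k+2}\binom{2n+1}{n-k}.$$

**Previous work.** The proof in [BOOR] combines five ingredients:

1. results of Droz and Zakharevich [DZ] on weak equivalences and homotopy categories of posets;
2. an extension theorem, which glues contractible model structures on the blocks of an interval partition [BOOR, Theorem 3.10];
3. the correspondence between weak factorization systems and transfer systems [FOOQW];
4. the Catalan enumeration of transfer systems on a chain [BBR];
5. two identities for sums of products of Catalan numbers, one proved by lattice paths and one quoted from Shapiro [Sh].

Other proofs of ingredient 4 appear in [FOOQW] and [LR]. Balchin, MacBrough and Ormsby [BMO] identify model structures on $[n]$ with certain tricolored trees, by way of intervals in the Kreweras lattice. Mazur et al. [MORSVZ] characterize the model structures on any finite lattice. These approaches also rest on the theory of transfer systems. The original proof is the simplest complete one that I know of.

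**What is new.** The contribution is the proof. Proposition 1 gives closed formulas for all three classes of every model structure on $[n]$, from which the axioms can be checked in a few lines. This removes ingredients 2–5: nothing is glued, no class is constructed by a lifting property, and no Catalan number is computed. The little that we need from ingredient 1 is proved here. The only results quoted are the two textbook facts (a) and (b) below.

The proof occupies Sections 2–4. Section 5 gives two by-products: an answer to Question 1 of [BOOR, §6], and a short proof of that paper's theorem on Bousfield localizations.

**Borrowed ideas.** Splitting a sequence at a minimum is the idea behind Cartesian trees [V]. The tools of Section 4 are classical: height sequences of Dyck paths, cutting at last visits, and reflection. See [St] and [Fe, Chapter III].

## 2. Conventions

Intervals such as $[x,y]$ and $(x,y]$ consist of integers.

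The category $[n]$ has finite limits and colimits and no nontrivial retracts. So a model structure on it consists of classes $\mathsf W,\mathsf C,\mathsf F$ of arrows (weak equivalences, cofibrations and fibrations), each containing the identities and closed under composition, such that:

- $\mathsf W$ has the two-out-of-three property;
- a cofibration lifts against a fibration whenever one of them is *acyclic*, that is, lies in $\mathsf W$;
- every arrow factors as a cofibration followed by an acyclic fibration, and also as an acyclic cofibration followed by a fibration.

A square from $a\to b$ to $x\to y$ exists when $a\le x$ and $b\le y$, and it has a lift when $b\le x$. Hence
$$a\to b\ \text{ fails to lift against }\ x\to y\quad\iff\quad a\le x<b\le y. \tag{1}$$

We use two facts that hold in every model category [DS, Propositions 3.13 and 3.14].

**(a)** The cofibrations are the arrows with the left lifting property against all acyclic fibrations. The fibrations are the arrows with the right lifting property against all acyclic cofibrations. Thus $\mathsf W$ and $\mathsf W\cap\mathsf F$ determine the model structure.

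**(b)** Acyclic fibrations are stable under pullback, and acyclic cofibrations under pushout. For $x\le z\le y$ in $[n]$, this says that if $x\to y$ is an acyclic fibration then so is $x\to z$, and if $x\to y$ is an acyclic cofibration then so is $z\to y$.

## 3. Formulas for all model structures

A **code** is a pair $(d,S)$, where $d\colon[n]\to\mathbb Z_{\ge0}$ and $S\subseteq\{1,\dots,n\}$ satisfy
$$d(0)=0,\qquad d(y)\le d(y-1)+1\quad(1\le y\le n),\qquad d=0\text{ on }S.$$

**Proposition 1.** *Model structures on $[n]$ correspond bijectively to codes, by*
$$d(y)=\#\{x<y:\ (x\to y)\in\mathsf W\cap\mathsf F\},\qquad S=\{y\ge1:\ (y-1\to y)\notin\mathsf W\}.$$
*The inverse is given by*
$$(x\to y)\in\mathsf W\iff S\cap(x,y]=\varnothing, \tag{W}$$
$$(x\to y)\in\mathsf C\iff d(z)\ge d(y)\ \text{ for all } z\in[x,y], \tag{C}$$
$$(x\to y)\in\mathsf F\iff d(z)>d(x)\ \text{ for all } z\in(x,y]\text{ with }(x\to z)\in\mathsf W. \tag{F}$$

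*Proof.* **Step 1. The pair $(d,S)$ of a model structure is a code, and it determines the structure.**

Factor a weak equivalence $x\to y$ as an acyclic cofibration $x\to m$ followed by a fibration $m\to y$. The latter is acyclic by two-out-of-three. By (b), every $z\in[x,y]$ is joined to $m$ by a weak equivalence $z\to m$ or $m\to z$. Two-out-of-three then gives $S\cap(x,y]=\varnothing$. The converse follows by composition, so (W) holds. (This is the case of chains in [DZ, Proposition 1.8].)

Let $A_y$ be the set counted by $d(y)$. It is empty for $y=0$ and, by (W), for $y\in S$. For $y\ge1$ we claim that
$$A_y\ \text{ consists of the $d(y)$ smallest elements of }\ B=A_{y-1}\cup\{y-1\}.$$
Indeed, $A_y\subseteq B$ by (b). Suppose that $w<x$, with $w\in B$ and $x\in A_y$. Then $w\to x$ is an acyclic fibration by (b), and composing with $x\to y$ gives $w\in A_y$. This proves the claim.

The claim gives $d(y)\le d(y-1)+1$. By induction on $y$, it also shows that $d$ determines every $A_y$. So $(d,S)$ is a code, and by (a) it determines the model structure.

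**Step 2. For any code, (W), (C) and (F) define a model structure.**

Clearly all three classes contain the identities, $\mathsf W$ has the two-out-of-three property, and $\mathsf W$ and $\mathsf C$ are closed under composition. So is $\mathsf F$: if $x\to y$ and $y\to y'$ are in $\mathsf F$, and $z\in(y,y']$ has $(x\to z)\in\mathsf W$, then $d(z)>d(y)\ge d(x)$. Since $d$ is nonnegative and vanishes on $S$, we also have
$$(x\to y)\in\mathsf W\cap\mathsf F\iff d(z)>d(x)\ \text{ for all } z\in(x,y]. \tag{2}$$

*Lifting.* Suppose that a cofibration $a\to b$ fails to lift against a fibration $x\to y$, and that one of them is acyclic. By (1) we have $a\le x<b\le y$, so $(x\to b)\in\mathsf W$. Then (F) gives $d(b)>d(x)$, while (C) gives $d(x)\ge d(b)$. This is a contradiction.

*Factorization.* Given $x\to y$, let $m$ be the last point at which $d$ attains its minimum on $[x,y]$. Then $x\to m$ is a cofibration, and $m\to y$ is an acyclic fibration by (2).

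For the other factorization, let $m$ be the last point at which $d$ attains its minimum on the subinterval $I=\{z\in[x,y]:(x\to z)\in\mathsf W\}$. Then $x\to m$ is an acyclic cofibration. The arrow $m\to y$ is a fibration, because every $z\in(m,y]$ with $(m\to z)\in\mathsf W$ lies in $I$.

**Step 3. This model structure has the code we started with.**

For $S$ this is immediate from (W). For $d$, read the sequence $d(y),d(y-1),\dots,d(0)$ in that order. By (2), an arrow $x\to y$ with $x<y$ is an acyclic fibration exactly when $d(x)$ is a new strict minimum of this sequence. The sequence drops by at most $1$ at each step and ends at $0$. So its new minima are $d(y)-1,\dots,1,0$, and there are $d(y)$ of them. ∎

**The homotopy category is $[k]$, where $k=|S|$.** The category $[n]$ is free on the path $0\to1\to\dots\to n$. By (W), inverting $\mathsf W$ amounts to inverting the edges $y-1\to y$ with $y\notin S$. A morphism of $[n][\mathsf W^{-1}]$ is therefore represented by a walk that may cross these edges in either direction, and the other $k$ edges only forwards. Cancelling backtracks leaves the direct walk, so there is at most one morphism from one object to another. Hence $x\mapsto|S\cap[0,x]|$ is an equivalence $[n][\mathsf W^{-1}]\to[k]$.

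If one models the homotopy category by the bifibrant objects, it is isomorphic to $[k]$. Indeed, by (C) and (F), the bifibrant objects are the last zeros of $d$ in each of the $k+1$ weak equivalence classes.

## 4. Counting

A *path* is a word in steps $U=+1$ and $D=-1$. A *ballot path* starts at height $0$ and never goes below $0$. A *Dyck path* is a ballot path that ends at height $0$.

**Proposition 2.** *Codes with $|S|=k$ correspond bijectively to ballot paths of length $2n+1$ that end at height $2k+1$.*

*Proof.* A Dyck path with up-steps numbered $0,\dots,n$ is determined by the heights $d(0),\dots,d(n)$ at which they start. The sequences that occur are exactly the nonnegative ones with $d(0)=0$ and $d(y)\le d(y-1)+1$. Cut the path just before each up-step whose number is in $S$. This identifies codes with $|S|=k$ with lists
$$P_0D,\ \ P_1D,\ \ \dots,\ \ P_kD$$
of $k+1$ nonempty Dyck paths of total length $2n+2$. Here the $P_i$ are ballot paths ending at height $1$. Send this list to
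$$P_0\,U\,P_1\,U\cdots U\,P_k,$$
a ballot path of length $2n+1$ ending at height $2k+1$. Every such path has exactly one decomposition of this form: the $i$-th displayed $U$ is the step after the last visit to height $2i-1$. ∎

**Proof of the Theorem.** By Section 3 and Proposition 2, $Q_{n,k}$ is the number of ballot paths of length $2n+1$ ending at $2k+1$.

The paths of this length from $0$ to $2k+1$ are the words with $n-k$ down-steps. If such a path reaches $-1$, reflect the part before its first visit to $-1$ in that level. This is a bijection from the non-ballot paths onto all paths from $-2$ to $2k+1$, which are the words with $n-k-1$ down-steps. Therefore
$$Q_{n,k}=\binom{2n+1}{n-k}-\binom{2n+1}{n-k-1}=\frac{2(k+1)}{n+k+2}\binom{2n+1}{n-k},$$
where $\binom{2n+1}{-1}=0$. The sum over $0\le k\le n$ telescopes to $\binom{2n+1}{n}$. ∎

**Example.** Here are the ten model structures on $[2]$. A code is written as $d(0)\,d(1)\,d(2)$, with a slash before each position in $S$.

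| Homotopy category | Codes | Corresponding ballot paths |
|---|---|---|
| $[0]$ | 000, 001, 010, 011, 012 | UDUDU, UDUUD, UUDDU, UUDUD, UUUDD |
| $[1]$ | 0/00, 00/0, 0/01, 01/0 | UUUDU, UDUUU, UUUUD, UUDUU |
| $[2]$ | 0/0/0 | UUUUU |

## 5. Two by-products

### Shapiro's path pairs

Shapiro [Sh] counts pairs of north/east lattice paths of equal length that start at the origin and never meet again. The upper path begins with $N$ and the lower with $E$. Their *distance* is the difference between the first coordinates of their endpoints. Question 1 of [BOOR, §6] asks for a bijection between these pairs and model structures, and for an explanation of the recurrence below.

**Corollary 3.** *Model structures on $[n]$ with homotopy category $[k]$ are in explicit bijection with Shapiro's pairs of length $n+1$ and distance $k+1$. For $n\ge1$ and $0\le k\le n$,*
$$Q_{n,k}=Q_{n-1,k-1}+2Q_{n-1,k}+Q_{n-1,k+1},$$
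*where terms with an index out of range are zero.*

*Proof.* Write the ballot path as $U$ followed by $n$ two-letter blocks. Start the upper and lower paths with $(N,E)$, and extend them by the rule
$$UU\mapsto(N,E),\qquad UD\mapsto(N,N),\qquad DU\mapsto(E,E),\qquad DD\mapsto(E,N).$$
If the height after a block is $2h+1$, then the distance is $h+1$. The word is a ballot path exactly when all these odd heights are positive, that is, exactly when the two paths never meet again. This gives the bijection. Deleting the last block, which is one of $UU$, $UD$, $DU$ and $DD$, gives the recurrence. ∎

### Bousfield localizations

A *left* Bousfield localization enlarges $\mathsf W$ and keeps $\mathsf C$. A *right* one enlarges $\mathsf W$ and keeps $\mathsf F$. It is the localization *at* $y-1\to y$ if it removes just $y$ from $S$. By (W), this is the smallest enlargement of $\mathsf W$ containing that arrow. The *trivial* model structure is the one whose weak equivalences are the identities.

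**Corollary 4** ([BOOR, Theorem 5.12]). *Every model structure on $[n]$ is obtained from the trivial one by a sequence of left and right Bousfield localizations at arrows $y-1\to y$.*

*Proof.* If $S=\{1,\dots,n\}$, the structure is trivial. Otherwise, by downward induction on $|S|$, it suffices to find $y\notin S$ and a code $(d',S\cup\{y\})$ with the same cofibrations or the same fibrations.

If $d(y)=0$ for some $y\ge1$ outside $S$, take $d'=d$. By (C), the cofibrations are unchanged.

If there is no such zero, choose a weak equivalence class $[y-1,b]$ with $b\ge y$. Then $d(y-1)=0$ and $d>0$ on $[y,b]$, so $d(y)=1$. Put $d'=d-1$ on $[y,b]$ and $d'=d$ elsewhere. Then $(d',S\cup\{y\})$ is a code, since $d'(y)=0$ and $d(b+1)=0$ if $b<n$. Every arrow out of $y-1$ is a fibration in both structures. For every other source, the comparisons in (F) are unchanged. So the fibrations agree. ∎
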